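# A short proof of constant-time CMSO testability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adler and Fahey proved that every CMSO property of databases of bounded degree and bounded tree-width is testable in constant time, when the distance allows elements to be inserted and deleted. We give a short elementary proof. It uses no neighbourhood histograms, no semilinear sets and no local-to-global theorem. The main step is a pumping argument: $m$ disjoint copies of any member of the property are within $O(m)$ deletions of a single member. One further lemma gives constant time in the classical bounded-degree model, which answers a question of Adler and Harwath.

## 1. Introduction

### The theorem

Fix a finite relational schema and integers $d\ge2$ and $t\ge0$. A *database* $D$ is a finite, possibly empty, structure over the schema, and $|D|$ is its number of elements. Its *degree* is the largest number of tuples containing one element. Its *tree-width* is that of its *Gaifman graph*, in which distinct elements are adjacent if they occur in a common tuple.

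Let $\mathbf C$ be the class of databases of degree at most $d$ and tree-width at most $t$. A *CMSO property* is a class $\mathbf P=\{D\in\mathbf C: D\models\varphi\}$, where $\varphi$ is a sentence of monadic second-order logic with modular counting.

An algorithm is given $n=|D|$ for an input $D\in\mathbf C$. It may ask for the $j$-th tuple of a given relation that contains a given element. As in [1], queries, random sampling and basic arithmetic take unit time. An *$\varepsilon$-tester* accepts with probability at least $2/3$ if $D\in\mathbf P$. It rejects with probability at least $2/3$ if $D$ is *$\varepsilon$-far* from $\mathbf P$, that is, $\varepsilon$-close to no member of $\mathbf P$. There are two notions of closeness.

* In the **classical model** BDRD, $D$ and $G$ are $\varepsilon$-close if $|D|=|G|$ and they can be made isomorphic by at most $\varepsilon d|D|$ insertions and deletions of tuples.
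* In the model **BDRD$_{+/-}$**, they are $\varepsilon$-close if they can be made isomorphic by at most $\varepsilon d\min(|D|,|G|)$ insertions and deletions of tuples or elements. Deleting an element also deletes its tuples.

In both models, either database may be modified.

**Theorem 1 (Adler and Fahey [1]).** *For every CMSO property $\mathbf P$ and every $\varepsilon\in(0,1]$, there is an $\varepsilon$-tester for $\mathbf P$ on $\mathbf C$ in BDRD$_{+/-}$ that works for all $n$ and whose running time and query complexity are bounded independently of $n$.*

### Previous work

Adler and Harwath [2] obtained constant query complexity and polylogarithmic time in the classical model, and asked whether constant time is possible. Adler and Stimpson [3] recently achieved this for graphs with components of bounded size.

The only proof of Theorem 1 that I know is that of Adler and Fahey. In the arXiv version of [1], it has three main ingredients:

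1. The neighbourhood histograms of the members of $\mathbf P$ form a semilinear set. This is derived in [2] from a theorem of Fischer and Makowsky on many-sorted spectra [7].
2. Hyperfinite structures with similar histograms are close. This is the Newman–Sohler theorem [9], extended to databases in [2] and to unequal sizes in [1].
3. A series of rounding estimates scales histograms both down and up within a linear set.

### What is new

Our proof uses none of these three ingredients. A single induction on the states of a tree automaton (Lemma 3) replaces the first and third. A direct sampling procedure (Lemma 4), proved in full, replaces the second.

Apart from basic facts about tree decompositions, the only outside result used is Courcelle's translation of CMSO into tree automata, whose short derivation we recall. The proof of Theorem 1 occupies Sections 2–5. Section 6 then obtains a stronger theorem, which to my knowledge is new.

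**Theorem 2.** *Theorem 1 also holds in the classical model BDRD.*

Several ideas are borrowed. Local partitioning by small sets with small boundary is due to Hassidim, Kelner, Nguyen and Onak [8]; see [5] for bounded tree-width. Learning a graph by sampling its parts underlies [9]. Lemma 4 is a simple implementation of these ideas, and I claim no novelty for its statement. Fischer, Magniez and de Rougemont [6] used automaton loops to approximate regular languages under edit distance with moves. The limit in Section 3 comes from Fekete's subadditivity argument.

## 2. Deletion distance

Write $A+B$ for disjoint union and $mA$ for the disjoint union of $m$ copies of $A$. Let $\delta(A,B)$ be the least total number of elements that must be deleted from $A$ and $B$ to make them isomorphic. Put $\delta(A,\mathbf P)=\min_{G\in\mathbf P}\delta(A,G)$.

Equivalently, $\delta(A,B)$ is the minimum of $|A|+|B|-2|f|$ over isomorphisms $f$ between induced sub-databases, where $|f|$ is the size of the domain of $f$. Composing such maps from $A$ to $B$ and from $B$ to $C$ gives $|g\circ f|\ge|f|+|g|-|B|$. Hence $\delta$ satisfies the triangle inequality. Clearly, also,

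$$\big||A|-|B|\big|\le\delta(A,B),\qquad \delta(A,A+B)\le|B|,$$

$$\delta(A+B,A'+B')\le\delta(A,A')+\delta(B,B').$$

If $|D|=n$ and $\delta(D,G)\le\varepsilon n/2$, then $|G|\ge n/2$, so $D$ and $G$ are $\varepsilon$-close in BDRD$_{+/-}$. Thus, in that model,

$$D\text{ is }\varepsilon\text{-far from }\mathbf P\quad\Longrightarrow\quad\delta(D,\mathbf P)>\varepsilon n/2.\tag{1}$$

## 3. Proof of Theorem 1

We use two lemmas, proved in Sections 4 and 5.

**Lemma 3 (replication).** *For every CMSO property $\mathbf P$ there is a constant $K$ such that $\delta(mG,\mathbf P)\le Km$ for all $G\in\mathbf P$ and all $m\ge1$.*

For example, $m$ disjoint cycles can be cut open and joined into one cycle at cost $O(m)$, whatever their length.

**Lemma 4 (sampling).** *For every $\alpha\in(0,1]$ there are an integer $h\ge1$ and a constant-time randomised algorithm with the following property. Given $D\in\mathbf C$ with $n\ge12h/\alpha$ elements, it outputs a database $H$ with $|H|\le h$ such that, with probability at least $2/3$,*

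$$\delta(D,H_n)\le\alpha n,\qquad\text{where }H_n:=\lfloor n/h\rfloor H.\tag{2}$$

**Proof of Theorem 1.** If $\mathbf P$ is empty, always reject. Otherwise put $\alpha=\varepsilon/10$ and take $h$ from Lemma 4.

We first show that for every database $H$ the limit

$$\lambda(H)=\lim_{n\to\infty}\delta(H_n,\mathbf P)/n\tag{3}$$

exists. Let $a_m=\delta(mH,\mathbf P)$. Fix $j\ge1$ and choose $G\in\mathbf P$ with $\delta(jH,G)=a_j$. For $m\ge j$ and $b=\lfloor m/j\rfloor$, Lemma 3 gives

$$a_m\le\delta(mH,bjH)+\delta(bjH,bG)+\delta(bG,\mathbf P)\le j|H|+b(a_j+K).$$

So $\limsup_m a_m/m\le(a_j+K)/j$ for every $j$. Taking the lower limit over $j$ shows that $a_m/m$ converges. Hence the limit (3) exists.

Up to isomorphism there are finitely many $H$ with $|H|\le h$. So there is $n_0\ge12h/\alpha$ such that $|\delta(H_n,\mathbf P)/n-\lambda(H)|\le\alpha$ for all these $H$ and all $n\ge n_0$. The tester is as follows.

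> If $n<n_0$, read $D$ and decide exactly. Otherwise compute $H$ by Lemma 4, and accept if and only if $\lambda(H)\le2\alpha$.

The last step is a lookup in a finite table that does not depend on $n$. So this is a single algorithm with constant running time.

Suppose that $n\ge n_0$ and (2) holds. By the triangle inequality,

$$|\delta(D,\mathbf P)/n-\lambda(H)|\le2\alpha.$$

If $D\in\mathbf P$, then $\lambda(H)\le2\alpha$ and the tester accepts. If $D$ is $\varepsilon$-far from $\mathbf P$, then (1) gives $\lambda(H)>5\alpha-2\alpha$ and the tester rejects. ∎

## 4. Proof of the replication lemma

### Tree codes and automata

Put $w=t+1$. A *code* is a finite rooted tree with at most two ordered children per node, in which each node carries a database whose domain is a subset of $\{1,\dots,w\}$. The *value* $[T]$ of a code $T$ is formed from the disjoint union of these databases by identifying element $i$ of a node with element $i$ of its parent, whenever both exist. The value of a forest of codes is the disjoint union of their values.

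The values of codes are exactly the databases of tree-width at most $t$. Indeed, a code is a tree decomposition of its value. Conversely, take a binary tree decomposition of width at most $t$, and subdivide each edge by the intersection of its two bags. Working from the root down, number the elements from $\{1,\dots,w\}$ so that the numbers within each bag are distinct. Let each node carry the sub-database induced by its bag. Adjacent bags are nested and every tuple lies in a bag, so the value is the given database.

A *tree automaton* has a finite set $Q$ of states. It assigns each node a state determined by the database at that node and the states of its children. The *state of a code* is that of its root, and it determines whether the code is accepted.

**Fact (Courcelle [4]).** *For every CMSO sentence $\psi$, some tree automaton accepts exactly the codes $T$ with $[T]\models\psi$.*

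Here is the standard derivation. Write $\psi$ with set variables only, using the atoms "$X\subseteq Y$", "$R$ meets $X_1\times\dots\times X_a$" and "$\ell$ divides $|X|$". Represent sets by marking their elements at every node. An automaton can check that the marks of each parent and child agree on identified elements. It can also check the atoms: the first must hold at every node, the second must hold at some node, and for the third it counts each element at its topmost node, modulo $\ell$. Connectives and existential quantifiers correspond to Boolean operations and to erasing marks. Tree automata are closed under these operations [10].

Apply the Fact to the conjunction of $\varphi$ with the first-order sentence "the degree is at most $d$". The resulting automaton accepts $T$ if and only if $[T]\in\mathbf P$.

### The induction

A *move* in a forest of codes cuts one edge or deletes one isolated node. **A move changes the value by at most $3w$ in the distance $\delta$.** This is clear for a deletion. For a cut, the old value arises from the new one by merging at most $w$ pairs of elements. Delete those pairs from the new value and the merged elements from the old one.

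**Claim.** *Let $m\ge1$. If at most $j$ different states occur in a code $T$, then there is a code $T'$ with the same state as $T$ such that*

$$\delta(m[T],[T'])\le24w(2^j-1)m.$$

*Proof.* We use induction on $j$; the case $j=0$ is vacuous. Let $q$ be the state of $T$, and let $x$ be a lowest node with state $q$. Let $S_i$ be the subtrees at the children of $x$, of which there are at most two. Let $C$ be the rest of $T$, without $x$ and the $S_i$. It is empty if $x$ is the root.

The state $q$ does not occur in any $S_i$. So the induction hypothesis for $j-1$ gives codes $S_i'$.

Form $T'$ from $T$ by replacing each $S_i$ with $S_i'$, and replacing $C$ with a chain of $m$ copies of $C$. In this chain, each copy holds the next in the position formerly occupied by $x$, and the last copy holds $x$. The node $x$ still has state $q$. Each copy of $C$ turns state $q$ in that position into state $q$ at its root. Hence $T'$ has state $q$.

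At most $m+3\le4m$ moves turn $T'$ into the forest $mC+\sum_iS_i'$. At most $4m$ moves turn $m$ copies of $T$ into the forest $mC+\sum_i mS_i$. Therefore

$$
\begin{aligned}
\delta(m[T],[T'])&\le 8m\cdot3w+\sum_i\delta(m[S_i],[S_i'])\\
&\le24wm+2\cdot24w(2^{j-1}-1)m=24w(2^j-1)m.\qquad\square
\end{aligned}
$$

Apply the Claim to a code $T$ of $G\in\mathbf P$. Since $T$ is accepted, so is $T'$, and thus $[T']\in\mathbf P$. This proves Lemma 3 with $K=24w\,2^{|Q|}$. ∎

## 5. Proof of the sampling lemma

We cut $D$ into small parts by a random local rule, and then sample the parts.

The Gaifman graph $\Gamma$ of $D$ has degree at most $\Delta$, where $\Delta$ is $d$ times the largest arity. Put

$$\eta=\alpha/12,\qquad k=\lceil2w(1+\Delta/\eta)\rceil.$$

For vertex sets $S\subseteq U$, let $\partial S$ be the set of neighbours of $S$ in $U\setminus S$. Call $S$ *good in $U$* if it is connected in $\Gamma$, $1\le|S|\le k$, and $|\partial S|\le\eta|S|$.

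**Step 1: in every vertex set $U$, good sets cover at least half of $U$.**

We first find $Y\subseteq U$ with $|Y|\le w|U|/k$ such that all components of $\Gamma[U\setminus Y]$ have at most $k$ vertices. Start with $\Gamma[U]$. While more than $k$ vertices remain, take a rooted tree decomposition of the remaining graph of width at most $t$. Choose a lowest node $x$ such that the union $V_x$ of the bags at or below $x$ has more than $k$ vertices. Add the bag of $x$ to $Y$, and discard $V_x$.

This bag separates the rest of $V_x$ from the other remaining vertices. By the choice of $x$, it splits the rest of $V_x$ into components of size at most $k$. Each step adds at most $w$ vertices to $Y$ and discards more than $k$, so $Y$ is as required.

Every component $S$ of $\Gamma[U\setminus Y]$ has $\partial S\subseteq Y$, and each vertex of $Y$ lies in at most $\Delta$ of these boundaries. So the components that are not good have total size at most $\Delta|Y|/\eta$. The good components therefore cover all but at most $(1+\Delta/\eta)|Y|\le|U|/2$ vertices of $U$.

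**Step 2: the parts.**

Fix $L$ with $(1-4^{-k}/2)^L\le\eta$. Start with $U$ equal to the whole domain, and perform $L$ rounds of the following rule.

> Every vertex tosses a fair coin. A set $S$ that is good in $U$ becomes a *part* if all of $S$ shows heads and all of $\partial S$ shows tails. Remove all new parts and their boundaries from $U$.

The parts from one round are components of the subgraph induced by the heads in $U$. Their boundaries are removed before the next round. Hence all parts are pairwise disjoint and non-adjacent. If $Z$ is the set of elements that end up in no part, then $D-Z$ is the disjoint union of the induced sub-databases $D[S]$ over all parts $S$.

A good set becomes a part with probability $2^{-|S|-|\partial S|}\ge4^{-k}$. By Step 1, each round multiplies the expected size of $U$ by at most $1-4^{-k}/2$. The final $U$ thus has expected size at most $\eta n$. The removed boundaries have total size at most $\sum_S\eta|S|\le\eta n$. Therefore

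$$\mathbb E|Z|\le2\eta n.$$

**Step 3: the algorithm.**

Let $c$ be the number of isomorphism types of databases with between $1$ and $k$ elements. Put $s=\lceil(c/\eta)^2\rceil$ and $h=s\cdot k!$.

> Sample $s$ elements uniformly and independently. For each sample that lies in a part $S$, put $k!/|S|$ new disjoint copies of $D[S]$ into $H$.

Each sample contributes $k!$ elements or none, so $|H|\le h$.

What happens to a vertex $v$ in one round depends only on the graph, the coins and the set $U$ within distance $k+1$ of $v$. By induction, the part containing $v$, if any, is determined by the graph and the coins within distance $L(k+1)$ of $v$. So the algorithm needs to explore, and toss coins for, only the union of the $s$ balls of this radius around the samples. This takes constant time.

**Step 4: the error.**

For each of the $c$ types $F$, let $\pi_F$ be the fraction of elements of $D$ that lie in parts of type $F$. Let $\hat\pi_F$ be the corresponding fraction of the samples. Given the coins, $\hat\pi_F$ has mean $\pi_F$ and variance at most $1/s$. Hence $\mathbb E|\hat\pi_F-\pi_F|\le1/\sqrt s\le\eta/c$.

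Let $m=\lfloor n/h\rfloor$. The parts of type $F$ account for $n\pi_F$ elements of $D-Z$, and their copies account for $mh\hat\pi_F$ elements of $H_n$. Deleting $Z$, and then the surplus copies of each type, gives

$$\delta(D,H_n)\le|Z|+\sum_F|n\pi_F-mh\hat\pi_F|\le|Z|+n\sum_F|\pi_F-\hat\pi_F|+h.$$

Since $h\le\eta n$, the expectation is at most $4\eta n=\alpha n/3$. By Markov's inequality, (2) holds with probability at least $2/3$. ∎

This completes the proof of Theorem 1.

## 6. The classical model

For Theorem 2, the nearby member of $\mathbf P$ must have exactly $n$ elements. Pumping one more loop achieves this. The next lemma plays the role that "patchability" plays in [3].

**Lemma 5 (padding).** *For every CMSO property $\mathbf P$ there are integers $p,n_1\ge1$ with the following property. If $G\in\mathbf P$, $n_1<|G|\le n$ and $|G|\equiv n\pmod p$, then some $G'\in\mathbf P$ has $|G'|=n$ and $\delta(G,G')\le n-|G|+2w$.*

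*Proof.* Enlarge the automaton of Section 4 so that the state of a node also records the database it carries. A *$q$-loop* is a code with one designated vacant child position, such that state $q$ in that position gives state $q$ at the root. Inserting a $q$-loop directly above a node of state $q$ preserves the states of all old nodes.

The root of the loop carries the same database as that node. Counting each element at its topmost node therefore shows that the insertion increases the size of the value by a number $g\ge0$ that depends only on the loop and on $q$. Call $g$ the *gain*. For each state that has a loop of positive gain, fix one such loop. Let $p$ be the product of their gains, with $p=1$ if there are none. Let $n_1=w2^{|Q|}$.

Take a code of $G$, and suppose that no state in it has a loop of positive gain. Whenever a state repeats along a branch, remove the loop between the two occurrences. This does not change the size of the value. In the end no state repeats along a branch, so fewer than $2^{|Q|}$ nodes remain. Thus $|G|\le n_1$, a contradiction.

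So the state of some node $x$ has a fixed loop, whose gain $g$ divides $p$. Insert $(n-|G|)/g$ copies of this loop above $x$. The new value $G'$ lies in $\mathbf P$ and has $n$ elements. Deleting from $G$ the at most $w$ elements that occur at $x$ leaves an induced sub-database of $G'$. This gives the bound on $\delta(G,G')$. ∎

**Proof of Theorem 2.** Put $\alpha=\varepsilon/17$. Take $h$ from Lemma 4 and $p,n_1$ from Lemma 5. For $0\le r<p$, the class

$$\mathbf P_r=\{G\in\mathbf P:|G|\equiv r\pmod p\}$$

is a CMSO property. If it is nonempty, let $\lambda_r(H)$ be the limit (3) for $\mathbf P_r$.

The tester decides small inputs exactly. For large $n$, it computes $r=n\bmod p$ and rejects if $\mathbf P_r$ is empty. Otherwise it computes $H$ by Lemma 4 and accepts if and only if $\lambda_r(H)\le2\alpha$. There are finitely many pairs $(r,H)$. So the tester runs in constant time, and one threshold for "large" serves for all the estimates below.

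Assume (2). If $D\in\mathbf P$, then $D\in\mathbf P_r$, and the tester accepts as in Section 3. It remains to show that if the tester accepts, then $D$ is $\varepsilon$-close to $\mathbf P$.

Let $n'=\lfloor(1-3\alpha)n\rfloor$. Since $\lambda_r(H)\le2\alpha$ and $n$ is large, some $G\in\mathbf P_r$ has $\delta(H_{n'},G)\le3\alpha n$. In particular, $|G|\le n'+3\alpha n\le n$. Also $\delta(H_n,H_{n'})\le n-n'+h\le4\alpha n$. Together with (2), these bounds give $\delta(D,G)\le8\alpha n$.

Hence $n-|G|\le8\alpha n$, and so $|G|>n/2>n_1$. Lemma 5 yields $G'\in\mathbf P$ with $|G'|=n$ and

$$\delta(D,G')\le16\alpha n+2w\le\varepsilon n.$$

Since $|D|=|G'|$, an optimal deletion removes equally many elements from each. Keep these elements instead, and delete only the tuples containing them. This makes $D$ and $G'$ isomorphic using at most $\varepsilon dn$ tuple deletions. ∎

## 7. Remarks

**Uniformity.** The testers are uniform in the sense defined in [1]: for each $\mathbf P$ and $\varepsilon$, one algorithm works for all $n$. The threshold and the finite table are built into that algorithm. Our argument does not bound the threshold or give a procedure for computing the table from $\varphi$. Neither is part of the statement of Theorem 1.

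**Arithmetic.** The tester of Theorem 2 computes $n\bmod p$, one arithmetic operation in the unit-cost model of [1, 3]. Some such operation is unavoidable: in the classical model, testing whether the number of elements is even amounts to finding the parity of $n$.

## References

[1] I. Adler and P. Fahey. Faster property testers in a variation of the bounded degree model. *FSTTCS 2020*, LIPIcs 182, 7:1–7:15; arXiv:2009.07770. Journal version in *ACM Transactions on Computational Logic*, 2023.

[2] I. Adler and F. Harwath. Property testing for bounded degree databases. *STACS 2018*, LIPIcs 96, article 6.

[3] I. Adler and J. Stimpson. Constant time testability of first-order logic with modulo counting on finitary graphs. arXiv:2605.10841, 2026.

[4] B. Courcelle. The monadic second-order logic of graphs I: Recognizable sets of finite graphs. *Information and Computation* 85 (1990), 12–75.

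[5] A. Edelman, A. Hassidim, H. N. Nguyen and K. Onak. An efficient partitioning oracle for bounded-treewidth graphs. *APPROX-RANDOM 2011*; arXiv:1106.4587.

[6] E. Fischer, F. Magniez and M. de Rougemont. Approximate satisfiability and equivalence. *LICS 2006*; *SIAM Journal on Computing* 39 (2010).

[7] E. Fischer and J. A. Makowsky. On spectra of sentences of monadic second order logic with counting. *Journal of Symbolic Logic* 69 (2004), 617–640.

[8] A. Hassidim, J. A. Kelner, H. N. Nguyen and K. Onak. Local graph partitions for approximation and testing. *FOCS 2009*.

[9] I. Newman and C. Sohler. Every property of hyperfinite graphs is testable. *SIAM Journal on Computing* 42 (2013), 1095–1112.

[10] J. W. Thatcher and J. B. Wright. Generalized finite automata theory with an application to a decision problem of second-order logic. *Mathematical Systems Theory* 2 (1968), 57–81.
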